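\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Phase diagram of the $q$-state Potts model with next nearest neighbor interactions on the Bethe lattice of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rigorously the $q$-state Potts model with competing nearest and next nearest neighbor interactions on the Bethe lattice of order $k$. At low temperatures, outside a wedge at the multiphase point $T=0$, $p=1/(k+1)$, almost every initial condition of the recursion leads to the ferromagnetic phase if $p<1/(k+1)$. For larger $p$ it leads to the antiphase if $q\le k^2$, and to the paramodulated phase if $q\ge k^2+2$. The paramodulated phase exists if and only if $q\ge3$ or $k\ge15$, so it does occur in the Ising model. For $q=3$, $k=2$ we prove that the five phases found numerically meet at the multiphase point. Near that point, the modulated phase bordering the paramagnetic one is helical.
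\end{abstract}

\maketitle

The Potts model \cite{Po,W} is a standard setting for the study of how the number of spin states affects a phase transition. On a Bethe lattice its partition functions obey an exact recursion \cite{Ba,Ro}, and the phases correspond to the attractors of a map. This is particularly useful for competing interactions, which produce modulated order. Vannimenus \cite{V} found a modulated phase and an antiphase of period four in this way for the Ising model. Related Ising models were treated in \cite{ITH,MTA,YOS,UGAT}.

Ganikhodjaev, Mukhamedov and Pah \cite{GMP} carried out this program for the three-state Potts model on the lattice of order two. By numerical iteration they obtained five phases meeting at one point. One of them, which they called paramodulated, was new and was reported to have no Ising counterpart. Later studies added further couplings or passed to order three \cite{GTA,TGUA}, again mainly by iteration. The review \cite{Ak} lists the transition lines of these Potts models as an open problem. The closest rigorous work is that of Rozikov, Akin and Uguz \cite{RAU} on the Ising model of order two. They determined the dynamics on the subspace of zero magnetization, including its 2-cycles, but not the stability of these cycles against symmetry breaking.

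To our knowledge, the limit of a generic orbit at low temperatures has not been determined rigorously for these competing models, and no quasiperiodic attractor has been proved to exist. In this Letter we address both questions, and we find all $q$ and $k$ for which the paramodulated phase exists. The main observation is that, in suitable variables, the recursion is a regular perturbation of its zero temperature limit on the whole closed phase space. On the antiphase side this limit is the recursion for proper colorings of a tree of order $k^2$.

Let $\Gamma^k_+$ be the rooted tree in which each vertex has $k\ge2$ successors, and let the spins take values in $\{1,\dots,q\}$, $q\ge2$. The Hamiltonian is
\[
H(\sigma)=-J_p\sum_{\widetilde{>x,y<}}\delta_{\sigma(x)\sigma(y)}-J_1\sum_{<x,y>}\delta_{\sigma(x)\sigma(y)} .
\]
The second sum runs over the edges, and the first over the pairs in which $y$ is a successor of a successor of $x$. We take $J_1=1$ and $J_p=-p<0$, and put
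\[
a=e^{1/T},\qquad b=e^{-p/T},\qquad p_c=\frac1{k+1},\qquad z=\frac1{ab^{k+1}}=e^{(k+1)(p-p_c)/T}.
\]
The curves $z=\mathrm{const}$ are the rays issuing from the multiphase point $(T,p)=(0,p_c)$. Along each of them $b\to0$ as $T\to0$.

Consider a branch that consists of an edge and a finite number of generations below it. Let $u_{ij}$ be its partition function when the upper and lower ends of the edge carry the spins $i$ and $j$. Adding a generation gives
\begin{equation}\label{rec}
u'_{ij}=a^{\delta_{ij}}\Big(\sum_{l}b^{\delta_{il}}u_{jl}\Big)^k .
\end{equation}
This defines a map $F$ of the simplex $X$ of nonzero nonnegative $q\times q$ matrices taken up to a factor. It commutes with the permutations of the spin values. The five-variable system of \cite{GMP} is the case $q=3$, $k=2$, restricted to matrices invariant under $2\leftrightarrow3$. We impose no such restriction.

The map $F^2$ sends $X$ into its interior. Since the matrix $(b^{\delta_{il}})$ is invertible, $F$ is a diffeomorphism of the interior onto its image. Hence preimages of sets of Lebesgue measure zero have measure zero.

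Throughout, we write
\[
m=q-1,\qquad c=1-b,\qquad h=m-c,\qquad g=m-bh=c(m+b).
\]
The line $\D$ of matrices with $u_{ii}=1$ and $u_{ij}=x$ for $i\ne j$ is invariant. On it $F$ acts by
\begin{equation}\label{f}
f(x)=a^{-1}(E/D)^k,\qquad D=b+mx,\quad E=1+hx .
\end{equation}
As $g>0$, the function $f$ is decreasing and has a single fixed point $x^*$.

We call a periodic orbit {\em stable} if all its multipliers, as an orbit in $X$, have modulus less than one. A phase is present when the corresponding orbit is stable. The {\em paramagnetic} phase corresponds to $x^*$, and the {\em paramodulated} phase to a 2-cycle in $\D$. The {\em ferromagnetic} phase corresponds to a fixed point outside $\D$, and the {\em antiphase} to an orbit of least period four outside $\D$. The phase diagram is described by three theorems.

\begin{theorem}\label{T1}
There are positive constants $z_0,z_1,T_0$, depending only on $q$ and $k$, with the following properties.

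(a) If $z<z_0$, every orbit of $F$ converges to a fixed point. Almost every orbit converges to one of $q$ stable ferromagnetic fixed points.

(b) If $z>z_1$, $T<T_0$ and $q\le k^2$, every orbit converges to a cycle whose period divides four. Almost every orbit converges to a stable antiphase cycle.

(c) If $z>z_1$, $T<T_0$ and $q\ge k^2+2$, there is a stable paramodulated cycle, and almost every orbit converges to it. All the remaining orbits converge to $x^*$.
\end{theorem}

Thus, for $q\ne k^2+1$, all other low temperature phases are confined to a wedge $|p-p_c|\le\mathrm{const}\cdot T$. The next result looks inside this wedge for the model of \cite{GMP}.

\begin{theorem}\label{T2}
Let $q=3$ and $k=2$.

(a) For fixed $z$ and small $T$, the point $x^*$ is stable if $8/27<z<2$, and unstable if $z<8/27$ or $z>2$.

(b) For each small $b>0$, the point $x^*$ loses stability at a value $z_H(b)$, which tends to $2$ as $b\to0$. For $z$ slightly above $z_H(b)$ there are two attracting invariant circles near $x^*$. Each is preserved by the cyclic permutations of the spin values, and the transpositions exchange them. An invariant circle also appears in the subspace used in \cite{GMP}, but it is linearly unstable in $X$.

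(c) Every neighborhood of the multiphase point contains uncountably many $(T,p)$ for which the motion on the two attracting circles is conjugate to an irrational rotation.
\end{theorem}

\begin{theorem}\label{T3}
(a) The paramodulated phase is present for some $(T,p)$ if and only if $q\ge3$ or $k\ge15$. In these cases its region contains a sector with apex at the multiphase point. For $q=2$ and $k\le14$, every 2-cycle in $\D$ has a multiplier of modulus greater than one.

(b) For $k=2$ and $q\ge3$, its region is given at all temperatures by the explicit conditions \eqref{jury} and \eqref{k2} below. For $q=3$, $k=2$, fixed $z$ and small $T$, it is present if $2<z<4$ and absent if $z<2$ or $z>4$.

(c) For $q=k^2+1$, fixed $p$ and small $T$, it is present if $p_c<p<2p_c$ and absent if $p>2p_c$.
\end{theorem}

We now prove these statements, taking the phases in turn.

\medskip
{\em The Ferromagnetic Phase}. We shall twice use the following form of the standard persistence of gradient-like dynamics.

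\begin{lemma}\label{L}
Let $G_0$ be a smooth map defined near $X$, with $G_0(X)\subset X_0\subset X$ and $X_0$ compact. Suppose that no fixed point in $X$ has a multiplier of modulus one. Suppose also that a continuous function $L$ on $X_0$ satisfies $L(G_0u)>L(u)$ whenever $G_0u\ne u$. Let $G$ be sufficiently $C^1$-close to $G_0$, with $G(X)\subset X$, and let $G$-preimages of null sets be null. Then every $G$-orbit in $X$ converges to the continuation of a fixed point of $G_0$, and almost every orbit converges to a stable one.
\end{lemma}

{\em Proof.} The fixed points of $G_0$ in $X$ form a finite set $\Omega$. Apply the stable manifold theorem, which does not require invertibility \cite{Ru2}. It gives a union $N$ of small open balls around the points of $\Omega$ with the following property, for all $G$ close to $G_0$. An orbit that stays in $N$ stays in one ball and lies on the local stable manifold of the unique fixed point in that ball. This manifold is a null set unless the fixed point is stable. It therefore suffices to show that every orbit eventually stays in $N$.

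Extend $L$ continuously to $X$. Choose $\rho>0$ so that $L(G_0u)-L(u)>4\rho$ on $X_0\setminus N$, and so that distinct values of $L$ on $\Omega$ differ by more than $5\rho$. Let $I$ be the $\rho$-neighborhood of $L(\Omega)$, and let $\tilde L(u)$ be the length of $[\min L,L(u)]\setminus I$.

For $u$ in a small fixed neighborhood of $\Omega$, the values $L(u)$ and $L(Gu)$ lie in the same component of $I$, so $\tilde L(Gu)=\tilde L(u)$. The set $G(X)$ is close to $X_0$. By compactness, $L(Gu)>L(u)$ on the rest of $G(X)$, and the increase exceeds $3\rho$ on $G(X)\setminus N$. Thus, after the first step, $\tilde L$ never decreases along an orbit, and it gains at least $\rho$ at each visit to $X\setminus N$. Since $\tilde L$ is bounded, there are finitely many such visits. \hfill$\square$

Put $u_{ii}=w_i$ and $u_{ij}=bv_{ij}$ for $i\ne j$. Up to a common factor, \eqref{rec} becomes
\begin{equation}\label{A}
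w_i'=\Big(w_i+\sum_{l\ne i}v_{il}\Big)^k,\qquad
v_{ij}'=z\Big(w_j+b\sum_{l\ne j}b^{\delta_{il}}v_{jl}\Big)^k .
\end{equation}
At $z=0$ this map is still well defined on all of $X$, and the convergence as $z\to0$ is $C^1$, uniformly in $b\in[0,1]$. The limit sends $X$ into $X_0=\{v=0\}$, where it acts by $w_i\mapsto w_i^k$.

The function $L=\max_iw_i/\sum_iw_i$ increases strictly unless $w$ is constant on its support, that is, unless $w$ is fixed. A fixed point with support of size $s$ has $s-1$ multipliers equal to $k$, and its other multipliers vanish. The stable fixed points are therefore the $q$ vertices of $X_0$. Their continuations attract these vertices, so they lie in $X$. Lemma~\ref{L} gives Theorem~\ref{T1}(a).

\medskip
{\em The Antiphase}. Put $\epsilon=a^{-1/(k+1)}$ and $\kappa=b/\epsilon=z^{-1/(k+1)}$. Now let $u_{ii}=w_i$ and $u_{ij}=\epsilon v_{ij}$. Since $a\epsilon^k=1/\epsilon$, the recursion becomes
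\begin{equation}\label{B}
w_i'=\Big(\kappa w_i+\sum_{l\ne i}v_{il}\Big)^k,\qquad
v_{ij}'=\Big(w_j+\epsilon\sum_{l\ne j}(\kappa\epsilon)^{\delta_{il}}v_{jl}\Big)^k .
\end{equation}
For large $z$ and small $T$ this is $C^1$-close, on all of $X$, to the map $F_0$ obtained at $\kappa=\epsilon=0$. The image of $F_0$ lies in the set $X_0$ where $v_{ij}=v_j$ does not depend on $i$.

Let $B$ be the $q\times q$ matrix with zeros on the diagonal and ones elsewhere. With powers of vectors taken coordinatewise, $F_0(w,v)=((Bv)^k,w^k)$ on $X_0$. Setting $y=w^k$ and $d=k^2$, we find that $F_0^2$ acts by
\[
(y,v)\mapsto(Cy,Cv),\qquad Cy=(By)^d .
\]
The map $C$ is the recursion for proper $q$-colorings of the tree of order $d$. We check the hypotheses of Lemma~\ref{L} for $G_0=F_0^4$.

The function $L$ comes from the nonlinear power method \cite{Bo}, whose connection with tree recursions appears in \cite{GSV}. Let $\|\cdot\|$ be the $\ell^{1+1/d}$ norm. By the symmetry of $B$ and H\"older's inequality,
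\[
\|Cy\|^{1+1/d}=\langle Cy,By\rangle=\langle BCy,y\rangle\le\|C^2y\|^{1/d}\|y\|,
\]
with equality only if $C^2y$ is proportional to $y$. Put $N(u)=\|y\|^{1/k}+\|v\|$, and regard $F_0$ as a homogeneous map of vectors. Applying H\"older's inequality again, to the two summands of $N$, gives
\[
N(F_0^2u)^{d+1}\le N(F_0^4u)\,N(u)^d,
\]
with equality only if $F_0^4u$ is proportional to $u$. Hence $L(u)=N(F_0^2u)/N(u)^d$, which is a function on $X_0$, has the required property.

Next, normalize a fixed point so that $F_0^4u=u$ holds for vectors. Then $C^2y=y$ and $C^2v=v$. The nonzero eigenvalues of $DF_0^4(u)$ are those of $DC^2(y)$ together with those of $DC^2(v)$. For the $w$-component this holds because the maps of $w$ and of $y$ are compositions of the same two maps in opposite orders.

Each of $y,v$ that is nonzero contributes the eigenvalue $d^2$, by homogeneity. Passing to $X$ removes one copy of it. So a fixed point with $y\ne0$ and $v\ne0$ is unstable. Moreover
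\[
DC^2(y)=d^2\Lambda_2\,(B\Lambda_1B)
\]
with nonnegative diagonal matrices $\Lambda_1,\Lambda_2$. This is a product of two positive semidefinite matrices, so its eigenvalues are real and nonnegative. Only the eigenvalue $1$ remains to be excluded. At a nonzero constant vector $y$ the eigenvalues are $d^2$ and $(d/m)^2$.

Let $q\le d$. We exclude the eigenvalue $1$ by showing that the cycle is attracting for a nonarchimedean absolute value, a device familiar in arithmetic dynamics (see, e.g., \cite{BIJL}). Since $d$ does not divide $m$, there is a prime $\ell$ with $|d|_\ell<|m|_\ell$. Extend $|\cdot|_\ell$ to $\mathbb C$, and use the maximum norm for vectors and matrices. Both $B$ and $mB^{-1}$ have integer entries, so $|By|_\ell\ge|m|_\ell|y|_\ell$. For $y\ne0$ it follows that
\[
|DC(y)|_\ell\le|d|_\ell\,|By|_\ell^{d-1}\le\Big|\frac dm\Big|_\ell\frac{|Cy|_\ell}{|y|_\ell}.
\]
If $C^2y=y$, multiplying the estimates at $y$ and at $Cy$ gives $|DC^2(y)|_\ell\le|d/m|_\ell^2<1$. So $1$ is not an eigenvalue, and Lemma~\ref{L} applies to $F^4$.

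A stable fixed point of $F_0^4$ has $v=0$ or $w=0$. Since $F_0$ exchanges these two sets, the period of the point is even. Its nonzero component is not constant, because $d/m>1$. The map $C$ reverses strict inequalities between coordinates, so the period is not two. The point therefore has least period four and lies outside $\D$. Both properties persist under perturbation, which proves Theorem~\ref{T1}(b).

Now let $q\ge d+2$. Nonzero nonnegative solutions of $C^2y=y$ are strictly positive. Brightwell and Winkler \cite{BW} proved that for $q\ge d+1$ every positive solution is constant (see also \cite{GSV}; for $q\ge d+2$ this follows from Jonasson's uniqueness theorem \cite{Jo} as well). Hence $F_0^4$ has exactly three fixed points. Two of them, $(\mathbf 1,0)$ and $(0,\mathbf 1)$, form a 2-cycle of $F_0$, which is stable since $d/m<1$. The third is an unstable fixed point of $F_0$ with no multiplier of modulus one. By uniqueness, their continuations are invariant under all permutations, so they lie in $\D$. Lemma~\ref{L} gives Theorem~\ref{T1}(c).

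\medskip
{\em The Paramagnetic Phase}. In terms of the variations $\xi_{ij}$ of $\log u_{ij}$, the derivative of \eqref{rec} is
\[
\xi'_{ij}=k\,\frac{\sum_lb^{\delta_{il}}u_{jl}\,\xi_{jl}}{\sum_lb^{\delta_{il}}u_{jl}} .
\]
At a point $x$ of $\D$ put $r=mx/D$ and $\gamma=x/E$. For $q\ge3$ the variations split into three invariant subspaces.

(i) The variations invariant under all permutations. Modulo constants they are multiplied by $xf'(x)/f(x)=-k(r-h\gamma)$.

(ii) The variations $\xi_{ii}=s_1\phi_i$, $\xi_{ij}=s_2\phi_i+s_3\phi_j$ with $\sum_i\phi_i=0$. The vector $(s_1,s_2,s_3)$ is multiplied by
\begin{equation}\label{M}
M(x)=k\begin{pmatrix}1-r&r&-r/m\\0&0&-c\gamma\\1-h\gamma&h\gamma&-\gamma\end{pmatrix}
=k\diag\Big(\frac1D,\frac1E,\frac1E\Big)K\diag(1,x,x),\qquad
K=\begin{pmatrix}b&m&-1\\0&0&-c\\1&h&-1\end{pmatrix}.
\end{equation}

(iii) The variations with zero diagonal and zero row and column sums. Here $\xi'_{ij}=-kc\gamma\,\xi_{ji}$.

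For $q=2$ the subspace (iii) is absent. In addition, the vector $(0,1,1)$ then represents the zero variation, and its eigenvalue $-kc\gamma$ must be discarded. Taking $x=x^*$ gives all the multipliers of the paramagnetic point.

The map \eqref{A} is also regular at $b=0$, for fixed $z>0$. There $\gamma=0$, and on $\D$ the variable $\zeta=mv/w=r/(1-r)$ obeys
\begin{equation}\label{hc}
\zeta'=mz/(1+\zeta)^k .
\end{equation}

\medskip
{\em The Para-Ferro Transition}. Let $q=3$, $k=2$ and $b=0$. By \eqref{hc}, the fixed point satisfies $2z=r/(1-r)^3$. Its nonzero multipliers are $-2r$ and the roots of
\[
\mu^2-2(1-r)\mu+2r=0 .
\]
They lie inside the unit circle exactly when $1/4<r<1/2$, that is, when $8/27<z<2$. Outside the closure of this interval one of them has modulus greater than one. Theorem~\ref{T2}(a) follows by continuity in $b$.

At $r=1/4$ a multiplier passes through $+1$. The para-ferro stability line thus has the asymptotic form $1-3p=T\log(27/8)$, where \cite{GMP} gives $27/4$.

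\medskip
{\em The Para-Modulated Transition}. We keep $q=3$ and $k=2$. At $(b,z)=(0,2)$ the nonzero multipliers are $-1$ and $e^{\pm i\pi/3}$. We first decide which of them leaves the unit disc first when $b>0$.

For $r=1/2+O(b)$ we have $\gamma=b/2+O(b^2)$. Up to $O(b^2)$, the characteristic polynomial of $M$ is
\[
\mu^3-(2-2r-b)\mu^2+(2r-\tfrac32b)\mu+2b\simeq(\mu+2b)\big(\mu^2-(2-2r+b)\mu+2r+\tfrac12b\big).
\]
By the implicit function theorem, the complex roots cross the unit circle transversally as $z$ increases through a value $z_H(b)$. At this value $2r=1-b/2+O(b^2)$, and the critical root $\mu$ satisfies
\begin{equation}\label{arg}
2\re\mu=1+\tfrac32b+O(b^2).
\end{equation}
The multiplier on $\D$ is then $-1+\frac32b+O(b^2)$, and the remaining ones are $O(b)$. So the complex roots cross first. Note that $\mu$ is close to $e^{i\pi/3}$, rather than equal to $i$ as assumed in \cite{GMP}.

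Label the spin values by $j\in\mathbb Z_3$, and put $e_\pm(j)=e^{\pm2\pi ij/3}$. The eigenvalue $\mu$ is double, with eigenvectors given by $\phi=e_\pm$ and complex amplitudes $A_\pm$. A cyclic permutation multiplies $A_\pm$ by $e^{\pm2\pi i/3}$, and the transposition $j\mapsto-j$ exchanges $A_+$ and $A_-$. Since $\mu^n\ne1$ for $1\le n\le4$, the normal form on the center manifold is
\begin{equation}\label{nf}
A_\pm'=\mu A_\pm\big(1+\alpha|A_\pm|^2+\beta|A_\mp|^2\big)+O(|A|^4),
\end{equation}
as for other Hopf bifurcations with dihedral symmetry \cite{GS}.

We may compute $\alpha$ and $\beta$ for the homogeneous map \eqref{A}. It has one extra multiplier, equal to $2$, and its center manifold projects diffeomorphically onto that of $F$. The coefficients are expressed through the derivatives of the map, the eigenprojection at $\mu$, and the resolvent at $1$ and $\mu^2$ \cite{Ku}. They are therefore continuous up to $(b,z)=(0,2)$, and we evaluate them there.

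At this point the image of \eqref{A} lies in $\{v_{ij}=v_j\}$. The substitution $w^{(n+1)}=(1+\xi^{(n)})^2/4$, $v^{(n+1)}=(1+\xi^{(n-1)})^4/8$, with $\xi^{(n)}\in\mathbb R^3$, gives
\[
\xi^{(n)}=\xi^{(n-1)}+B\xi^{(n-2)}+\tfrac12(\xi^{(n-1)})^2+B\big[\tfrac32(\xi^{(n-2)})^2+(\xi^{(n-2)})^3\big]+O(|\xi|^4).
\]
The matrix $B$ has the eigenvalue $2$ on constants and $-1$ on $e_\pm$. To first order, $\xi^{(n)}=\psi\mu^n+\mathrm{c.c.}$, where $\psi=A_+e_++A_-e_-$ and $\mu=e^{i\pi/3}$.

A term $\phi\nu^n$ of $\xi^2$ with $B\phi=\lambda\phi$ produces the response $R_\lambda(\nu)\phi\nu^n$, where
\[
R_\lambda(\nu)=\frac{\nu+3\lambda}{2(\nu^2-\nu-\lambda)} .
\]
The second order terms come from $\psi^2\mu^{2n}+\mathrm{c.c.}+2|\psi|^2$, so the values needed are
\[
R_2(1)=-\frac74,\qquad R_{-1}(1)=-1,\qquad R_2(\mu^2)=-\frac{25-9\sqrt3\,i}{28},\qquad R_{-1}(\mu^2)=-\frac{5+3\sqrt3\,i}8 .
\]
Use $e_\pm^2=e_\mp$ and $e_+e_-=1$. At third order, the coefficient of $e_+\mu^n$ in $\xi^3$ is $A_+(3|A_+|^2+6|A_-|^2)$. In $\xi^2$ it is $A_+(Q_1|A_+|^2+Q_2|A_-|^2)$, where
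\[
Q_1=2R_{-1}(\mu^2)+4R_2(1)=-\frac{33+3\sqrt3\,i}4,\qquad
Q_2=4R_2(\mu^2)+4R_2(1)+4R_{-1}(1)=-\frac{102-9\sqrt3\,i}7 .
\]
The solvability conditions are
\[
\mu(2\mu-1)\alpha=\tfrac12(\mu-3)Q_1-3,\qquad \mu(2\mu-1)\beta=\tfrac12(\mu-3)Q_2-6 .
\]
They give
\[
\alpha=-\frac92-\frac{3\sqrt3}4\,i,\qquad\beta=-\frac{33}4+\frac{3\sqrt3}4\,i .
\]
Thus $\re\beta<\re\alpha<0$ for all small $b$.

Fix such a $b>0$, and let $|\mu|=1+\eta$ with $\eta>0$ small. Without its remainder, \eqref{nf} has the invariant circle
\[
A_-=0,\qquad|A_+|^2=\eta/|\re\alpha|+O(\eta^2),
\]
on which it is a rotation. Up to $O(\eta^2)$, the normal contraction factors are $1-2\eta$ and $1-\eta(\re\beta/\re\alpha-1)$. After rescaling $A$ by $\sqrt\eta$, the remainder and its derivatives are $O(\eta^{3/2})$, which is small compared with the contraction rate.

The graph transform of the Neimark--Sacker theorem, in the form for symmetric maps \cite{Ru1}, now gives a unique attracting $C^2$ circle nearby, depending continuously on the parameters. By uniqueness it is preserved by the cyclic permutations. Its mirror image lies near $A_+=0$. On these two circles the preferred spin value rotates from one generation to the next, in opposite senses, so the order is helical.

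The subspace of \cite{GMP} is $A_+=A_-$. Since $\re(\alpha+\beta)<0$, a circle with $|A_\pm|^2\sim\eta/|\re(\alpha+\beta)|$ appears in it and attracts within it. Along this circle, the derivative in the transverse variable $A_+-A_-$ has determinant
\[
1+2\re(\alpha-\beta)|A_+|^2+O(\eta^{3/2})>1 .
\]
So this circle is linearly unstable in $X$, and Theorem~\ref{T2}(b) is proved.

As $z\downarrow z_H(b)$, the rotation number on the attracting circles tends to $\arg\mu/2\pi$. By \eqref{arg} we can choose arbitrarily small $b_1<b_2$ for which these limits differ. Along a curve joining $b_1$ to $b_2$ just above $z_H$, the rotation number is continuous and not constant. It therefore takes uncountably many irrational values, and Denjoy's theorem gives Theorem~\ref{T2}(c).

\medskip
{\em The Paramodulated Phase}. Let $x_1<x_2$ be a 2-cycle of $f$, and let $D_i,E_i$ be the values of $D,E$ at $x_i$. Then $x_2/x_1=t^k$, where $t=E_1D_2/(D_1E_2)>1$. Put
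\[
S=1+t+\dots+t^{k-1},\qquad\Pi=\frac{t^{k-1}}{S^2},\qquad\Sigma=\frac{1+t^{k-1}}S,
\]
\[
U=\frac1{D_1D_2},\qquad V=\frac{x_1x_2}{E_1E_2},\qquad W=\frac{x_1}{D_1E_2}+\frac{x_2}{D_2E_1}.
\]
We have $g(x_2-x_1)=E_1D_2-D_1E_2=(t-1)D_1E_2$. Hence the two terms of $W$ equal $1/(gS)$ and $t^{k-1}/(gS)$, and
\begin{equation}\label{id}
gW=\Sigma,\qquad g^2UV=\Pi,\qquad b^2U+mW+h^2V=1+\Pi .
\end{equation}
For the last identity, multiply the two stochastic matrices with rows $(b,mx_i)/D_i$ and $(1,hx_i)/E_i$. The left side is the trace of the product, whose eigenvalues are $1$ and its determinant $\Pi$.

The multiplier of the cycle along $\D$ is $k^2\Pi$, which is less than one by the arithmetic-geometric mean inequality. Between two attracting fixed points of $f\circ f$ there is a fixed point of slope at least one, and this can only be $x^*$. So there is at most one 2-cycle.

On the subspace (iii) the multiplier is $k^2c^2V$. On (ii), the matrix $M(x_2)M(x_1)$ is similar to
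\[
k^2K\diag\Big(\frac1{D_1},\frac{x_2}{E_1},\frac{x_2}{E_1}\Big)K\diag\Big(\frac1{D_2},\frac{x_1}{E_2},\frac{x_1}{E_2}\Big).
\]
The cofactor matrix of $K$ has the rows $(ch,-c,0)$, $(c,c,g)$, $(-cm,bc,0)$, and $\det K=-cg$. Take the trace of the product, the trace of its cofactor matrix, and its determinant. This gives the characteristic polynomial $\chi(\mu)=\mu^3-e_1\mu^2+e_2\mu-e_3$, with
\begin{equation}\label{chi}
\begin{aligned}
e_1&=k^2\big[b^2U-W+(1-2ch)V\big],\\
e_2&=k^4c^2V\big[(1+2b(m+b))U-W+h^2V\big],\\
e_3&=k^6c^2\Pi V .
\end{aligned}
\end{equation}
By the Schur--Cohn criterion, for $q\ge3$ the cycle is stable if and only if
\begin{equation}\label{jury}
k^2c^2V<1,\qquad|e_1+e_3|<1+e_2,\qquad|e_2-e_1e_3|<1-e_3^2 .
\end{equation}

For $k=2$ everything is rational in $a$ and $b$. The numbers $y_i=E_i/D_i$ satisfy $y_1(ab+my_2^2)=a+hy_2^2$, together with the equation obtained by exchanging the indices. Let $s=y_1+y_2$ and $P=y_1y_2$. For $y_1\ne y_2$, the difference and the sum of the two equations reduce to $mP-hs=ab$ and $hP+abs=a$. Thus
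\[
s=\frac{ag}{abm+h^2},\qquad P=\frac{a(ab^2+h)}{abm+h^2},
\]
and the cycle exists exactly when $s^2>4P$. We also have $\Pi=P/s^2$, $\Sigma=1$ and $V/U=P/a^2$. Together with \eqref{id}, this gives the existence condition and the entries of \eqref{chi}:
\begin{equation}\label{k2}
\Pi=\frac{(abm+h^2)(ab^2+h)}{ag^2}<\frac14,\qquad U=\frac{abm+h^2}{g^2},\qquad V=\frac{ab^2+h}{ag^2},\qquad W=\frac1g .
\end{equation}

We next construct stable cycles for general $k$, starting at $b=0$. Given $t>1$, put $r_1=1/S$, $r_2=t^{k-1}/S$ and $\zeta_i=r_i/(1-r_i)$. Then $(1+\zeta_2)/(1+\zeta_1)=t$ and $\zeta_2/\zeta_1=t^k$, so $\zeta_1,\zeta_2$ is a 2-cycle of \eqref{hc} for a suitable $z$. By \eqref{M} with $\gamma=0$, its nonzero multipliers transverse to $\D$ are the roots of $\mu^2-\tau\mu+\Delta$, where
\[
\tau=k^2\Big(1+\Pi-\frac qm\Sigma\Big),\qquad\Delta=\frac{k^4\Pi}{m^2}.
\]
The cycle is stable if and only if $\Delta<1$ and $|\tau|<1+\Delta$. A stable cycle persists for small $b>0$ and nearby $z$, which is a sector at the multiphase point.

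For $q=3$, $k=2$, the limit of \eqref{k2} is $\Pi=1/(2z)$. So the cycle exists for $z>2$, with $\Delta=2/z$ and $\tau=2/z-2$. It is stable for $2<z<4$, and has a multiplier below $-1$ for $z>4$. This completes the proof of Theorem~\ref{T3}(b).

In general, the choice $t=q$ gives
\[
\Delta=\frac{k^4q^{k-1}}{(q^k-1)^2},\qquad\tau=-k^2\,\frac{3q^k-q^{k-1}-q-1}{(q^k-1)^2}.
\]
Thus $\Delta<1$ and $-1<\tau<0$ whenever $k^4\le q(q^k-2)$ and $3k^2\le q^k-1$. These two inequalities hold for $(q,k)=(4,2)$, $(4,3)$, $(3,5)$ and $(2,15)$. They are preserved when $q$ increases and, starting from the last three pairs, when $k$ increases.

Of the pairs with $q\ge3$ or $k\ge15$, only $q=3$ with $k=2,3,4$ remain. For these take $t=7/2$, so that $S=9/2$, $67/4$ and $477/8$, respectively. In all three cases $0.69<\Delta<0.89$ and $-1.5<\tau<0$, so the cycle is stable.

Now let $q=2$, with arbitrary $a$ and $0<b<1$. Then $h=b$ and $g=1-b^2$. Discarding the root $k^2c^2V$ of $\chi$ and using \eqref{id}, we are left with
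\[
\mu^2-k^2(1+\Pi-2W)\mu+k^4\Pi .
\]
Suppose that both roots lie in the closed unit disc. Then $k^4\Pi\le1$, and the polynomial is nonnegative at $\mu=-1$. Since $W=\Sigma/(1-b^2)$, it follows that
\[
2\Sigma<2W\le(1+k^{-2})(1+k^2\Pi)\le1+\theta,\qquad\theta=2k^{-2}+k^{-4}.
\]
For $k=2$ this is impossible, because $\Sigma=1$.

For $k\ge3$ we use $\Sigma>t^{k-1}/S>1-1/t$, which gives $t<t_k=2/(1-\theta)$. The function $\Pi(t)$ decreases for $t>1$ and exceeds $(1-1/t)^2t^{1-k}$. Since $(k-1)\theta<2/k$, Bernoulli's inequality yields
\[
k^4\Pi(t)>k^4\Pi(t_k)>\frac{k^4(1-\theta)^{k-1}}{2^{k+1}}>\frac{k^3(k-2)}{2^{k+1}} .
\]
The last expression is log-concave in $k$. It equals $27/16$ at $k=3$ and $32928/32768$ at $k=14$. Hence it exceeds one for $3\le k\le14$, which contradicts $k^4\Pi\le1$. Theorem~\ref{T3}(a) is proved.

Finally, let $m=k^2$, fix $p>p_c$, and let $T\to0$. On $\D$, the 2-cycle of $F_0$ has multiplier zero. It therefore continues to a cycle $x_1=\epsilon\nu$, $x_2=\epsilon/\omega$ of \eqref{B}, with $\nu,\omega\to0$. By \eqref{B}, $\omega\asymp(\kappa+\nu)^k$ and $\nu\asymp(\epsilon+\omega)^k$. Hence
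\[
\omega\asymp(\kappa+\epsilon^k)^k,\qquad\nu\asymp(\epsilon+\kappa^k)^k .
\]
The quantities $Y=b^2U$, $V$ and $\Pi$ tend to zero, and $W\to1/m$. So one root of $\chi$ tends to $-1$, and all other multipliers tend to zero. The cycle is thus stable exactly when $-\chi(-1)=1+e_1+e_2+e_3$ is positive.

Substitute $1-mW=Y+h^2V-g^2UV$ from \eqref{id}. The terms containing $UV$ cancel up to $O(bUV)$, and $bUV=\sqrt{YV\Pi}/g=o(Y+V)$. What remains is
\[
-\chi(-1)=(m+1)Y-m^2V+o(Y+V).
\]
By \eqref{f},
\[
\frac YV=b^2a^{2/k}(x_1x_2)^{1/k-1}=\Big(\frac\kappa\epsilon\Big)^2\Big(\frac\omega\nu\Big)^{1-1/k},\qquad\frac\kappa\epsilon=e^{(2p_c-p)/T}.
\]
Both factors of $Y/V$ tend to infinity if $p<2p_c$, and both tend to zero if $p>2p_c$. This proves Theorem~\ref{T3}(c).

\medskip
{\em Discussions}. For $q=3$, $k=2$, the three theorems prove that the five phases of \cite{GMP} all reach the point $T=0$, $p=1/3$. They also amend that picture in two respects. Near this point, the modulated state that branches off the paramagnetic one is helical, and it cannot be seen in the five-variable system. Moreover, the paramodulated phase is not peculiar to $q\ge3$, since the Ising model has it on every tree of order at least fifteen.

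For general $q$ and $k$, the order at $p>1/(k+1)$ has a simple interpretation. The bonds of every second generation are satisfied, and the resulting clusters of equal spins form a properly colored tree of order $k^2$. The antiphase and the paramodulated phase are the ordered and disordered states of this coloring. In the borderline case $q=k^2+1$, thermal corrections decide the stability of the disordered state, and they produce a second threshold at $p=2/(k+1)$.

Some questions remain open. For $q=k^2+1$ and $p>p_c$ we have proved only local stability statements. We have not classified all the attractors inside the wedge $z_0\le z\le z_1$, and the constants in Theorem~\ref{T1} are not explicit. As in \cite{V,GMP}, the results concern boundary conditions that are constant on each generation, and they do not describe all Gibbs measures.

\end{document}
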